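\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\setlist[enumerate]{label={\rm(\roman*)},ref={\rm(\roman*)}}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathscr J}
\newcommand{\PP}{\mathsf P}
\newcommand{\EE}{\mathsf E}
\newcommand{\dd}{\mathrm d}
\newcommand{\ind}[1]{\mathbf 1_{#1}}
\newcommand{\lc}{[\![}
\newcommand{\rc}{]\!]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Sum Ranges and the Classification of Pure-Jump Semimartingales}
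\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The semimartingales that equal the sum of their jumps in the \'Emery topology are characterized, in every finite dimension and on every filtration. For given jumps, the admissible drift rates form a predictable set that is either empty or a coset of a closed subgroup of $\R^d$. Every coset occurs. As an application, necessary and sufficient conditions on the filtration are found for the three inclusions in the hierarchy of \v Cern\'y and Ruf \cite{CR} that need not be strict. A question of these authors is also answered: pure-jump semimartingales form a vector space if and only if the filtration does not allow jumps of infinite intensity. On every filtration, the sums of two pure-jump semimartingales are exactly the limits of finite variation pure-jump processes.
\end{abstract}

\maketitle

\section{Introduction}

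Following \v Cern\'y and Ruf \cite{CR}, call a semimartingale $X$ with $X_0=0$ \emph{pure-jump} if there are stopping times $(\tau_k)_{k\in\N}$ such that
\begin{equation}\label{eq:sum}
X=\sum_{k=1}^\infty \Delta X_{\tau_k}\ind{\lc\tau_k,\infty\lc}
\end{equation}
in the \'Emery topology. Call it \emph{strong pure-jump} if, in addition, no other pure-jump process has the same jumps.

As a test case, let $L$ be the purely discontinuous L\'evy martingale with L\'evy measure
\begin{equation}\label{eq:ex}
\Pi=\sum_{k=1}^\infty 2^k\left(\delta_{2^{-k}}+\delta_{-2^{-k}}\right),
\end{equation}
and ask for which $\beta\in\R$ the process $(L_t+\beta t)_{t\ge0}$ is pure-jump. In the filtration of $L$, this happens exactly when $\beta$ is an integer. If the filtration also reveals an independent uniform variable at each jump, it happens for all $\beta$. Thus the characteristics of a process do not decide whether it is pure-jump.

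The main theorem of \cite[Theorem~4.3]{CR} arranges six classes of scalar semimartingales in a chain. Its middle part reads
\begin{equation}\label{eq:chain}
\J^2\supset\J^3\supset\J^4\supset\J^5.
\end{equation}
Here $\J^2$ and $\J^3$ are the pure-jump and the strong pure-jump processes, $\J^5$ consists of the absolutely convergent sums of jumps, and $\J^4$ is the sigma-localization of $\J^5$ in the sense of Kallsen \cite{Kal}. That theorem provides one filtered space on which all three inclusions are strict, and it establishes several stability properties, including stability of $\J^2$, $\J^3$, and $\J^4$ under scalar stochastic integration. The class $\J^4$ is characterized in \cite[Corollary~4.4]{CR}. For $\J^2$ there are necessary conditions \cite[Lemma~5.8]{CR}, and there are sufficient ones when the atoms of the jump kernel are small \cite[Lemma~5.10]{CR}. Whether $\J^2$ is a vector space, and whether stability under integration survives in higher dimensions, is left open in \cite[Remark~2.1]{CR}. We know of no later work on these matters.

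This paper characterizes $\J^2$ and $\J^3$ without restrictions on the process, the dimension, or the filtration (Theorem~\ref{T:class}). The relevant object is a \emph{sum range}: the set of values that the conditionally convergent integral of the small jumps can take. It must be computed for a jump kernel whose atoms the filtration cannot split any further. A process without continuous martingale part is pure-jump if and only if its drift rate lies in the sum range. It is strong pure-jump if and only if the sum range contains that rate and nothing else.

Three consequences follow. First, for each inclusion in \eqref{eq:chain} we determine all filtrations on which it is strict (Theorem~\ref{T:strict}). Only four of the eight conceivable patterns occur; for instance, $\J^3\neq\J^4$ forces the other two inclusions to be strict. Second, neither $\J^2$ nor $\J^3$ is a vector space unless it equals $\J^4$, and $\J^2+\J^2$ is always the closure of $\J^5$ (Theorem~\ref{T:lin}). Third, in higher dimensions $\J^2$ remains stable under stochastic integration, whereas $\J^3$ is stable only if it equals $\J^4$.

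The model for these results is the rearrangement theorem of L\'evy and Steinitz; see Rosenthal \cite{Ros}. From \cite{CR} we take three ideas: the reduction of \eqref{eq:sum} to a convergence of drifts (Lemma~5.1 there), the description of stopping times in a L\'evy filtration by predictable sets of jump sizes (Lemma~5.16), and the use of rapidly growing atoms to produce strong pure-jump processes (Example~5.17). Two further ingredients make the general case tractable. One is a construction that splits atoms as far as the filtration permits (Proposition~\ref{P:sat}). The other is that, in the \'Emery topology, listing jumps chronologically does the work of Steinitz's rearrangement lemma (Lemma~\ref{L:order}).

Section~\ref{S:2} fixes notation. Section~\ref{S:3} develops sum ranges and the kernels to which they are applied. The classification is stated in Section~\ref{S:4} and proved in Section~\ref{S:5}. Appendix~\ref{S:A} lists the standard facts on which the proofs rely.

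\section{Notation and setup}\label{S:2}

We work on a filtered probability space satisfying the usual conditions and follow the notation of Jacod and Shiryaev \cite{JS}. Thus $\zeta\cdot X$ is a stochastic integral and $\eta*\mu$ is an integral against a random measure. Unless stated otherwise, semimartingales take values in $\R^d$ and start at zero, and their convergence refers to the \'Emery topology. The standard basis of $\R^d$ is $e_1,\dots,e_d$, and $h(x)=x\ind{|x|\le1}$.

For a semimartingale $X$ we write $X^c$ for its continuous local martingale part, $\mu^X$ for its jump measure, and $B^{X[1]}$ for the drift of the special semimartingale $X[1]=X-(x-h(x))*\mu^X$. An optional set $H$ is \emph{locally finite} if almost all its sections meet each bounded interval in a finite set. In that case we put
\[
S_X(H)=\sum_{s\le\cdot}\ind{H}(s)\Delta X_s .
\]
Random sets are identified up to evanescence.

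Let $E$ be a Polish space. Sets and functions on $\Omega\times[0,\infty)\times E$ are called predictable if they are measurable for the product of the predictable and Borel sigma fields. The arguments $(\omega,t)$ are usually omitted. For example, given a kernel $F$ and a predictable set $C$, the process $F(C)$ is the $F_t(\omega)$--measure of the section of $C$ at $(\omega,t)$. Once a predictable increasing process $A$ is fixed, ``a.e.'' and ``null'' refer to $\PP\times\dd A$.

\section{Sum ranges and saturated markings}\label{S:3}

Subsection~\ref{SS:31} treats a single deterministic measure. Subsection~\ref{SS:32} constructs the random measures to which those results will be applied.

\subsection{The sum range of a conditionally convergent integral}\label{SS:31}

The arguments in this subsection adapt classical ones for series; see \cite{Ros} and, for the coset structure, Banaszczyk \cite{Ban}. Conditional integrals over measure spaces were considered by Halkin \cite{Hal}. We give proofs because we need measures with both a diffuse part and arbitrarily large atoms.

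Let $F$ be a measure on a Polish space $E$, let $E_n\uparrow E$ be Borel sets of finite measure, and let $f:E\to\R^d$ be bounded and Borel. Write $s(C)=\int_Cf\,\dd F$ when $F(C)<\infty$.

\begin{definition}
The \emph{sum range} $\Sigma(F,f)$ is the set of all limits in $\R^d$ of sequences $(s(C_k))_{k\in\N}$, where $C_k\uparrow E$ and $F(C_k)<\infty$.\qed
\end{definition}

With $C$ running through the Borel sets of finite measure, put
\[
R_n=\{s(C):C\supset E_n\},\qquad Q_n=\{s(C):C\cap E_n=\emptyset\},\qquad G(F,f)=\bigcap_n\overline{Q_n}.
\]
Let $E^*$ be another Polish space. We say that a measure $F'$ on $E\times E^*$ with first marginal $F$ \emph{preserves atoms} if for each atom $z$ of $F$ there is $u\in E^*$ with $F'(\{(z,u)\})=F(\{z\})$. Functions on $E$ are also regarded as functions on $E\times E^*$.

\begin{lemma}\label{L:range}
Write $\Sigma=\Sigma(F,f)$ and $G=G(F,f)$.
\begin{enumerate}
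\item\label{r1} We have $\Sigma=\bigcap_n\overline{R_n}$.
\item\label{r2} If $b\in\Sigma$, then $G$ is a closed subgroup of $\R^d$ and $\Sigma=b+G$.
\item\label{r3} If $f$ is integrable, then $\Sigma=\{\int f\,\dd F\}$. In general, $\zeta\Sigma+\int\kappa\,\dd F\subset\Sigma(F,\zeta f+\kappa)$ for each matrix $\zeta$ and each bounded integrable $\kappa$.
\item\label{r4} If $\Sigma(F,f\ind{C})=\R^d$ for some Borel set $C$, then $\Sigma=\R^d$.
\item\label{r5} If $F'$ preserves atoms, then $\Sigma(F',f)=\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{r1}: If $C_k\uparrow E$, then $s(C_k\cup E_n)-s(C_k)\to0$ for each $n$. Hence $\Sigma\subset\overline{R_n}$. Conversely, let $b\in\bigcap_n\overline{R_n}$ and $C_1=\emptyset$. Given $C_k$ of finite measure, choose $n\ge k$ with $\int_{C_k\setminus E_n}|f|\,\dd F<1/k$, and then $C\supset E_n$ with $|s(C)-b|<1/k$. The set $C_{k+1}=C_k\cup C$ contains $E_k$ and satisfies $|s(C_{k+1})-b|<2/k$.

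\ref{r2}: Fix $b'\in\Sigma$, $g\in G$, $n\in\N$, and $\varepsilon>0$. There are $m$ and $C$ with $E_n\subset C\subset E_m$ and $|s(C)-b|<\varepsilon$. Choose $C'$ disjoint from $E_m$ with $|s(C')-g|<\varepsilon$, and $C''\supset E_m$ with $|s(C'')-b'|<\varepsilon$. As $\varepsilon$ is arbitrary, the sets $C\cup C'$ and $C''\setminus C$ show that $b+g\in\overline{R_n}$ and $b'-b\in\overline{Q_n}$. Thus $G=\Sigma-b$. This holds for every $b\in\Sigma$, so $G-G=\Sigma-\Sigma=G$.

\ref{r3}: This is dominated convergence.

\ref{r4}: If $C'\supset E_n$ has finite measure, then $R_n$ contains
\[
s(E_n\cup(C'\cap C))=s(E_n\setminus C)+\int_{C'}f\ind C\,\dd F.
\]
By \ref{r1}, applied to $f\ind C$, these points are dense in $\R^d$.

\ref{r5}: Define $R_n'$ from $F'$ and the sets $E_n\times E^*$. Clearly $R_n\subset R_n'$. Let $C'\supset E_n\times E^*$ have finite measure, and let $\theta$ be the $F$--density of the first marginal of $\ind{C'}F'$. Then $\theta$ is integrable, takes values in $[0,1]$, equals $1$ on $E_n$, and equals $0$ or $1$ at each atom. Lyapunov's theorem \ref{A:lyap}, applied to the diffuse part of $F$ on $E_m\setminus E_n$, gives $\int_{E_m}\theta f\,\dd F\in R_n$ for $m\ge n$. Letting $m\to\infty$ we get $\int_{C'}f\,\dd F'\in\overline{R_n}$. Now use \ref{r1}.
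\end{proof}

We say that $(F,f)$ has \emph{small atoms} if, for each $\varepsilon>0$, only finitely many $z$ satisfy $|f(z)|F(\{z\})>\varepsilon$. Define
\[
\Lambda(F,f)=\left\{b\in\R^d:\ \ip ub=\int\ip uf\,\dd F\ \text{ for all $u\in\R^d$ with }\int\ip uf^+\dd F<\infty\right\}.
\]
This set is empty if one of the integrals equals $-\infty$. Otherwise it is a translate of $\Gamma^\perp$, where $\Gamma$ is the space of those $u$ for which $\ip uf$ is integrable.

\begin{lemma}\label{L:LS}\leavevmode
\begin{enumerate}
\item\label{ls1} If $(F,f)$ has small atoms, then $\Sigma(F,f)=\Lambda(F,f)$.
\item\label{ls2} Suppose that $\Sigma(F,f)$ is a singleton. If $(F,f)$ has small atoms, or if $\sup_zF(\{z\})<\infty$, then $f$ is integrable.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{ls1}: Monotone convergence gives $\Sigma\subset\Lambda$. Let $b\in\Lambda$. For all $u$ and $n$,
\[
\sup_{r\in R_n}\ip ur=\int_{E_n}\ip uf\,\dd F+\int_{E\setminus E_n}\ip uf^+\dd F\ge\ip ub .
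\]
So $b$ lies in the closed convex hull of $R_n$. It can therefore be approximated by points
\[
s(E_n)+\int_{E_m\setminus E_n}\theta f\,\dd F,
\]
where $m>n$ and $\theta$ takes values in $[0,1]$ and vanishes at all but finitely many atoms. By \ref{A:lyap} we may take $\theta$ to be $\{0,1\}$--valued away from the atoms.

Suppose that $0<\theta(z)<1$ at more than $d$ atoms. The corresponding vectors $f(z)F(\{z\})$ are linearly dependent. We can thus move these values of $\theta$, without changing the integral, until one of them reaches $0$ or $1$. Repeat this until at most $d$ fractional values remain, and replace those by zero. It follows that
\[
\operatorname{dist}(b,R_n)\le d\sup_{z\notin E_n}|f(z)|F(\{z\}).
\]
The right-hand side tends to zero and the sets $R_n$ decrease. Hence $b\in\Sigma$.

\ref{ls2}: With small atoms, \ref{ls1} yields $\Gamma^\perp=\{0\}$, which is the claim. Suppose the masses are bounded but the atoms are not small. Then there are distinct atoms $z_k$ with $f(z_k)F(\{z_k\})\to g\neq0$. Their masses are bounded away from zero, so each $E_n$ contains finitely many of them. Hence $g\in G(F,f)$, which contradicts Lemma~\ref{L:range}\ref{r2}.
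\end{proof}

\begin{example}\label{E:seq}
Suppose that $f$ vanishes outside a sequence of distinct atoms $z_k$, each of mass at least one. The sum range then depends only on the sequence $u_k=f(z_k)F(\{z_k\})$, and we denote it by $\Sigma(u)$. It consists of the limits of sums of $u$ over finite sets increasing to $\N$. Consider
\[
p=(2,-2,8,-8,32,-32,\dots),\qquad q=(0,4,-4,16,-16,\dots),\qquad r=(1,-1,1,-1,\dots).
\]
Writing $(p,r)$ for the sequence $(p_k,r_k)_{k\in\N}$ in $\R^2$, we have
\begin{equation}\label{eq:pqr}
\Sigma(p)=\Sigma(q)=\{0\},\qquad\Sigma(p+q)=\emptyset,\qquad\Sigma(r)=\mathbb Z,\qquad\Sigma((p,r))=\{0\}.
\end{equation}
Indeed, summing in pairs gives the value zero for $p$, $q$, $r$, and $(p,r)$. For each $n$, sums of sufficiently late terms of $p$, or of $q$, are divisible by $2^n$, so the associated groups are trivial. The group associated with $r$ is $\mathbb Z$. All terms of $p+q=(2,2,4,8,\dots)$ are at least $2$. Finally, a finite sum of terms of $p$ is an integer that vanishes only if the sum consists of complete pairs. In that case the corresponding sum for $r$ vanishes too.\qed
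\end{example}

\subsection{Markings and their saturation}\label{SS:32}

\begin{definition}
A \emph{marking} is an integer-valued random measure
\[
\mu=\sum_{t>0}\ind K(t)\,\delta_{(t,Z_t)},
\]
where $K$ is a thin set and $Z$ is an optional process in a Polish space $E$, for which there are Borel sets $E_n\uparrow E$ with $\ind{E_n}*\mu<\infty$. It \emph{carries} a semimartingale $X$ if $\Delta X=\xi(Z)\ind K$ for a predictable function $\xi$, called the \emph{jump function} of $X$.\qed
\end{definition}

Any sequence $(X^{(j)})_{j\in\N}$ of semimartingales is carried by a common marking. Indeed, take $Z=(\Delta X^{(j)})_j$ on $K=\bigcup_j\{\Delta X^{(j)}\neq0\}$, with $E=(\R^d)^\N\setminus\{0\}$ and $E_n=\{\max_{j\le n}|z_j|>1/n\}$.

By \cite[II.1.8 and II.1.17]{JS}, the compensator of a marking can be written as
\[
\nu(\dd t,\dd z)=F_t(\dd z)\,\dd A_t,
\]
where $A$ is predictable and increasing, and $F$ is a predictable kernel with $F(E_n)<\infty$ and $F(E)\Delta A\le1$ (here $\infty\cdot0=0$). In particular, $\Delta A=0$ on the predictable set
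\[
I=\{F(E)=\infty\}.
\]
By the definition of the compensator, each predictable function $W\ge0$ satisfies
\begin{equation}\label{eq:null}
W(Z)=0\text{ on }K\quad\Longleftrightarrow\quad\int W\,\dd F=0\text{ a.e.}
\end{equation}

Let $\mu$ carry $X$ and put $f=h(\xi)$. Enlarging $A$ if necessary, we write $B^{X[1]}=b\cdot A$ and call $b$ the \emph{drift rate} of $X$. The canonical representation \cite[II.2.34]{JS} becomes
\begin{equation}\label{eq:can}
X=X^c+b\cdot A+f*(\mu-\nu)+(\xi-f)*\mu .
\end{equation}
If $A=a\cdot A'$, then passing to $A'$ replaces $(F,b)$ by $(aF,ab)$. Since $\Sigma(aF,f)=a\Sigma(F,f)$ for $a>0$ and $\Sigma(0,f)=\{0\}$, none of the conditions below depends on the choice of $A$.

We shall often build martingales as follows. Let $\eta$ be predictable with $|\eta|\le1$ and $|\eta|^2*\nu<\infty$. Assume that $\int\eta\,\dd F=0$ on $\{\Delta A>0\}$, which is automatic if $\eta$ vanishes off $I$. Then, by \cite[II.1.27 and II.1.33]{JS},
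\begin{equation}\label{eq:mart}
\text{$\eta*(\mu-\nu)$ is carried by $\mu$, with jump function $\eta$ and drift rate $0$.}
\end{equation}

To deal with measurability, fix a countable algebra that generates the Borel sets of $E$ and contains all $E_n$. Let $C^1,C^2,\dots$ be those of its members that lie in some $E_n$. They approximate every set of finite measure. So, by Lemma~\ref{L:range}\ref{r1},
\begin{equation}\label{eq:count}
y\in\Sigma(F,f)\quad\Longleftrightarrow\quad\text{for each $n$ there is $j$ with $C^j\supset E_n$ and }\left|\int_{C^j}f\,\dd F-y\right|<\frac1n .
\end{equation}
In particular, the set of all $(\omega,t,y)$ with $y\in\Sigma(F,f)$ is predictable.

A \emph{refinement} of $\mu$ is a marking with the same set $K$ and with marks $(Z,U)$, where $U$ is an optional process in a Polish space $E^*$. Its kernel $F'$, relative to the same $A$, has first marginal $F$ a.e. A refinement carries every process that $\mu$ carries.

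\begin{definition}
A marking is \emph{saturated} if the kernel of each of its refinements preserves atoms a.e.\qed
\end{definition}

The next result is in the spirit of the decomposition, due to Maharam and Rokhlin, of a measure space into conditional atoms and a conditionally diffuse part.

\begin{proposition}\label{P:sat}
Every marking has a saturated refinement. Hence every semimartingale is carried by a saturated marking.
\end{proposition}

\begin{proof}
Let $(\sigma_j)_{j\in\N}$ be stopping times whose graphs have union $K$. For a refinement $\mu'$ with marks $Z'$ and kernel $F'$, define the optional process $w'=F'(\{Z'\})\ind K$ and the number
\[
\Phi(\mu')=\sum_j2^{-j}\,\EE\left[\ind{\{\sigma_j<\infty\}}\arctan w'_{\sigma_j}\right].
\]
If $\mu''$ refines $\mu'$, then a.e.\ we have $F''(\{(z',u)\})\le F'(\{z'\})$ for all $(z',u)$. By \eqref{eq:null}, $w''\le w'$. Thus $\Phi(\mu'')\le\Phi(\mu')$, with equality only if $w''=w'$.

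Choose refinements with marks $(Z,U^n)$ along which $\Phi$ tends to its infimum, and let $\mu'$ have marks $(Z,U^1,U^2,\dots)$. Up to the order of the coordinates, $\mu'$ refines each of them, so it attains the infimum. Every refinement $\mu''$ of $\mu'$ therefore satisfies $w''=w'$. By \eqref{eq:null}, outside a null set,
\[
F''(\{(z',u)\})=F'(\{z'\})\qquad\text{for $F''$--almost all $(z',u)$}.
\]
If $z'$ is an atom of $F'$, then the fibre over $z'$ has positive $F''$--measure and so contains such a point. Hence $F''$ preserves atoms.
\end{proof}

\section{Classification of pure-jump processes on a given filtration}\label{S:4}

We use the classes of \cite[Definition~4.1]{CR}, read in $\R^d$.

\begin{definition}
A semimartingale $X$ belongs to
\begin{itemize}
\item $\J^2$ if \eqref{eq:sum} holds for some sequence of stopping times, common to all coordinates;
\item $\J^3$ if it belongs to $\J^2$ and is the only element of $\J^2$ with jump process $\Delta X$;
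\item $\J^4$ if $\ind{D_n}\cdot X\in\J^5$ for some predictable sets $D_n\uparrow\Omega\times[0,\infty)$;
\item $\J^5$ if $|x|*\mu^X<\infty$ and $X=x*\mu^X$.\qed
\end{itemize}
\end{definition}

The last two classes are understood. By \cite[Corollary~4.4]{CR}, applied to each coordinate, for any marking that carries $X$ we have
\begin{equation}\label{eq:J4}
X\in\J^4\quad\Longleftrightarrow\quad X^c=0,\quad\int|f|\,\dd F<\infty\ \text{ and }\ b=\int f\,\dd F\ \text{ a.e.}
\end{equation}
Such an $X$ is in $\J^5$ if and only if $|f|*\nu<\infty$. Our first theorem settles the other two classes.

\begin{theorem}\label{T:class}
Let $X$ be a semimartingale and let $\mu$ be any saturated marking that carries $X$. In the notation of \eqref{eq:can}, the following statements hold.
\begin{enumerate}
\item\label{c1} $X\in\J^2$ if and only if $X^c=0$ and $b\in\Sigma(F,f)$ a.e. The ``if'' part does not need saturation.
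\item\label{c2} If $X\in\J^2$, then the elements of $\J^2$ with the same jumps as $X$ are exactly the processes $X+g\cdot A$, where $g$ is predictable, $|g|\cdot A<\infty$, and $g$ lies a.e.\ in the closed group $G(F,f)$.
\item\label{c3} $X\in\J^3$ if and only if $X^c=0$ and $\Sigma(F,f)=\{b\}$ a.e.
\end{enumerate}
\end{theorem}

In view of \eqref{eq:J4} and Lemma~\ref{L:range}\ref{r3}, the chain \eqref{eq:chain} holds in every dimension. Its strictness is governed by three properties of the filtered probability space, none of which involves $d$.

\begin{itemize}
\item[(A)] \emph{Infinite intensity:} for some marking, $\{F(E)=\infty\}$ is not null.
\item[(B)] \emph{Unbounded atoms:} for some saturated marking, $\{\sup_zF(\{z\})=\infty\}$ is not null.
\item[(C)] \emph{Competing jumps:} for some marking, some predictable set $C$, and some $T<\infty$,
\[
\PP\left[\int_0^T F_t(C)\wedge F_t(E\setminus C)\,\dd A_t=\infty\right]>0 .
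\]
\end{itemize}

\begin{theorem}\label{T:strict}\leavevmode
\begin{enumerate}
\item\label{s1} The following are equivalent: {\rm(A)} fails; $\J^2=\J^3$; $\J^2=\J^4$; $\J^2$ is a vector space; $\J^2$ is closed.
\item\label{s2} The following are equivalent: {\rm(B)} fails; $\J^3=\J^4$; $\J^3$ is a vector space; $\J^3+\J^3\subset\J^2$. For $d\ge2$, these hold if and only if $\J^3$ is stable under stochastic integration with $d\times d$ matrix-valued integrands.
\item\label{s3} {\rm(C)} fails if and only if $\J^4=\J^5$.
\item\label{s4} We have {\rm(B)}$\Rightarrow${\rm(A)}$\Rightarrow${\rm(C)}. All four cases allowed by these implications occur.
\end{enumerate}
\end{theorem}

The next theorem identifies the linear span of $\J^2$ and shows which linear operations preserve $\J^2$.

\begin{theorem}\label{T:lin}\leavevmode
\begin{enumerate}
\item\label{l1} We have $\J^2+\J^2=\overline{\J^5}$. A semimartingale $X$ lies in this space if and only if $X^c=0$ and, for some marking that carries $X$, we have $b=\int f\,\dd F$ a.e.\ on $\{F(E)<\infty\}$.
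\item\label{l2} If $X\in\J^2$ and $\zeta$ is an $X$--integrable predictable process of $m\times d$ matrices, then $\zeta\cdot X$ is an $\R^m$--valued pure-jump process.
\end{enumerate}
\end{theorem}

In two common situations the marking can be eliminated from the criteria. Let $F^X$ denote the kernel of $\mu^X$.

\begin{corollary}\label{C:small}
Suppose that $\lim_{x\to0}|x|F^X(\{x\})=0$ a.e. Then $X\in\J^2$ if and only if $X^c=0$ and $b\in\Lambda(F^X,h)$ a.e. Moreover, $X\in\J^3$ if and only if $X\in\J^4$.
\end{corollary}

For $d=1$, this corollary is essentially contained in \cite[Corollary~4.4 and Lemmata~5.8 and~5.10]{CR}.

\begin{corollary}\label{C:levy}
Consider the augmented natural filtration of a L\'evy process $L$ with L\'evy measure $\Pi$.
\begin{enumerate}
\item\label{v1} The marking $\mu^L$ is saturated. Hence Theorem~\ref{T:class} applies to $L$ with $A_t=t$ and the deterministic sum range $\Sigma(\Pi,h)$.
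\item\label{v2} Property {\rm(A)} holds if and only if $\Pi$ is infinite. Property {\rm(B)} holds if and only if $\sup_x\Pi(\{x\})=\infty$.
\item\label{v3} Every coset of every closed subgroup of $\R^d$ equals $\Sigma(\Pi,h)$ for some L\'evy measure $\Pi$.
\end{enumerate}
\end{corollary}

\begin{example}
For the measure in \eqref{eq:ex} we have $\Sigma(\Pi,h)=\Sigma(r)=\mathbb Z$ by \eqref{eq:pqr}. Independent uniform marks lead to the kernel $\Pi\otimes\mathrm{Leb}_{[0,1]}$, whose sum range is $\R$ by Lemma~\ref{L:LS}. This proves the claims made about \eqref{eq:ex} in the introduction.\qed
\end{example}

\begin{example}
Let $L$ and $L'$ be independent, spectrally positive, $3/2$--stable L\'evy processes. By Corollary~\ref{C:small}, both $2L-L'$ and $2L'-L$ are pure-jump, but their sum $L+L'$ is not. So Theorem~\ref{T:lin}\ref{l2} would be false if one only asked each coordinate of $X$ to be pure-jump.\qed
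\end{example}

\section{Proofs of the results in Section~\ref{S:4}}\label{S:5}

Theorem~\ref{T:class} is proved in Subsection~\ref{SS:51}. Theorem~\ref{T:lin} follows in Subsection~\ref{SS:52}, since it is needed for Theorem~\ref{T:strict} in Subsection~\ref{SS:53}. The corollaries are treated in Subsection~\ref{SS:54}.

\subsection{Proof of Theorem~\ref{T:class}}\label{SS:51}

The first lemma turns an approximation by sets of jumps into a series. The sets need not be nested.

\begin{lemma}\label{L:order}
Let $(H_n)_{n\in\N}$ be locally finite optional sets such that $\ind{H_n}\to1$ on $J=\{\Delta X\neq0\}$ and $S_X(H_n)\to X$. Then $X\in\J^2$.
\end{lemma}

\begin{proof}
We may assume that $H_n\subset J$. Call an optional subset of $J$ \emph{simple} if the number of points in its sections is bounded by a constant. The successive points of a locally finite optional set are stopping times, and $J$ is the union of a sequence $(J_n)_{n\in\N}$ of simple sets.

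Let $H$ be simple. Then $S_X(H\setminus H_n)\to0$ in variation, so $S_X(H\cup H_n)\to X$. If $H_{n,m}$ consists of the first $m$ points of $H_n$, then $S_X(H\cup H_{n,m})\to S_X(H\cup H_n)$ as $m\to\infty$, in variation on compacts. Thus $X$ can be approximated by sums over simple sets containing $H$. By induction, there are simple sets $H_n^*$ with
\[
H^*_{n+1}\supset H^*_n\cup J_n,\qquad\|X-S_X(H_n^*)\|\le2^{-n},
\]
where $\|\cdot\|$ is defined in \ref{A:norm}.

List the points of $H_1^*$ chronologically, then those of $H_2^*\setminus H_1^*$, and so on. Each block uses a deterministic finite number of stopping times, which may take the value $\infty$. A partial sum that ends with a time $\tau$ from block $n+1$ equals
\[
S_X(H_n^*)+\bigl(S_X(H^*_{n+1})-S_X(H_n^*)\bigr)^{\tau}.
\]
Stopping does not increase $\|\cdot\|$, so this sum is within $3\cdot2^{-n}$ of $X$.
\end{proof}

The second lemma reduces convergence to a statement about drifts; compare \cite[Lemma~A.4]{CR}.

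\begin{lemma}\label{L:drift}
Let $\mu$ carry $X$. Let $C_n$ be predictable sets with $\ind{C_n}*\mu<\infty$, and suppose that the sets $H_n=K\cap\{Z\in C_n\}$ satisfy $\ind{H_n}\to1$ on $\{\Delta X\neq0\}$. Put $b^n=\int_{C_n}f\,\dd F$. Then $S_X(H_n)\to X$ if and only if $X^c=0$ and $|b^n-b|\cdot A_t\to0$ in probability for all $t$.
\end{lemma}

\begin{proof}
The counting process $\ind{C_n}*\mu$ is locally integrable. Hence $b^n\cdot A$ is well defined and compensates $f\ind{C_n}*\mu$. From \eqref{eq:can} we get
\[
X-S_X(H_n)=X^c+(b-b^n)\cdot A+f(1-\ind{C_n})*(\mu-\nu)+(\xi-f)(1-\ind{C_n})*\mu .
\]
The last term tends to zero in variation on compacts, as it involves only the jumps of $X$ of size greater than one. The process $|f|^2*\mu$ is locally integrable. If $\rho$ is a stopping time with $\EE[|f|^2*\mu_\rho]<\infty$, then by \cite[II.1.33]{JS} the second moment of the third term at $\rho$ is at most $\EE[|f|^2(1-\ind{C_n})*\mu_\rho]$. This tends to zero by dominated convergence. So the last two terms tend to zero by \ref{A:conv}. The claim now follows from \ref{A:conv} and \ref{A:qv}.
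\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:class}]
\ref{c1}, sufficiency: Let $\mu$ be any marking that carries $X$, and assume that $X^c=0$ and $b\in\Sigma(F,f)$ a.e. Let $j_n$ be the least $j$ with $C^j\supset E_n$ and $|\int_{C^j}f\,\dd F-b|<1/n$. This process is predictable and, by \eqref{eq:count}, finite a.e. Since $(|b|+F(E_n))\cdot A$ is finite, dominated convergence provides an integer $m_n$ with
\[
\PP\left[\left(\ind{\{j_n>m_n\}}(|b|+F(E_n))\right)\cdot A_n>1/n\right]<1/n .
\]
Let $C_n$ have section $C^{j_n}$ where $j_n\le m_n$, and section $E_n$ elsewhere. All these sections contain $E_n$ and lie in one fixed set $E_m$, with $m$ depending only on $n$. So Lemma~\ref{L:drift} applies. Moreover,
\[
|b^n-b|\le1/n+\ind{\{j_n>m_n\}}(|b|+F(E_n)).
\]
Hence $S_X(H_n)\to X$, and Lemma~\ref{L:order} gives $X\in\J^2$.

\ref{c1}, necessity: Suppose that \eqref{eq:sum} holds. A subsequence of the partial sums converges locally uniformly, almost surely. Comparing jumps, we see that each point of $\{\Delta X\neq0\}$ lies on the graph of exactly one $\tau_k$.

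Let $\mu'$, with kernel $F'$, be the refinement of $\mu$ by the process $U=(\ind{\lc\tau_k\rc})_{k\in\N}$ with values in $E^*=\{0,1\}^\N$. Put
\[
C_n=E\times\Bigl\{u:\max_{k\le n}u_k=1\Bigr\},\qquad C_\infty=\bigcup_nC_n.
\]
Then $\ind{C_n}*\mu'\le n$, so $F'(C_n)<\infty$ a.e. The $n$th partial sum in \eqref{eq:sum} is the process $S_X(H_n)$ of Lemma~\ref{L:drift}, applied to $\mu'$. That lemma yields $X^c=0$ and, along a subsequence, $\int_{C_n}f\,\dd F'\to b$ a.e.

By \eqref{eq:null}, we have $\int|f|(1-\ind{C_\infty})\,\dd F'=0$ a.e. Adjoining $(E_n\times E^*)\setminus C_\infty$ to $C_n$ therefore leaves the integrals unchanged, and the enlarged sets increase to $E\times E^*$. Thus $b\in\Sigma(F',f)$ a.e. Since $\mu$ is saturated, Lemma~\ref{L:range}\ref{r5} gives $\Sigma(F',f)=\Sigma(F,f)$ a.e.

\ref{c2}: By \ref{c1} and Lemma~\ref{L:range}\ref{r2}, $\Sigma(F,f)=b+G(F,f)$ a.e. Let $g$ be as in the statement. Where $\Delta A>0$, the measure $F$ is finite and $G(F,f)=\{0\}$. So $g\cdot A$ is continuous. The process $X+g\cdot A$ has the jumps of $X$ and drift rate $b+g$, and it lies in $\J^2$ by \ref{c1}.

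Conversely, let $Y\in\J^2$ have the jumps of $X$. Choose $A'$ that dominates both $A$ and $B^{Y[1]}$, and write $A=a\cdot A'$. Applying \ref{c1} and \eqref{eq:can} to $X$ and $Y$, we find $Y-X=g'\cdot A'$, where $g'=0$ on $\{a=0\}$ and $g'\in aG(F,f)$ on $\{a>0\}$, up to a $(\PP\times\dd A')$--null set. Take $g=\ind{\{a>0\}}g'/a$.

\ref{c3}: Let $X\in\J^2$. If $G(F,f)=\{0\}$ a.e., then $X\in\J^3$ by \ref{c2}. Otherwise, for some $m$, the predictable set
\[
\{(\omega,t,y):\ b+y\in\Sigma(F,f),\ 0<|y|\le m\}
\]
has a projection that is not null. By \ref{A:sel}, there is a bounded predictable $g$ that lies in $G(F,f)$ a.e.\ and is not a.e.\ zero. Then \ref{c2} shows that $X\notin\J^3$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:lin}}\label{SS:52}

Wherever the intensity is infinite, there is room for two separate families of jumps that can each absorb any drift.

\begin{lemma}\label{L:free}
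For each marking there are a predictable set $C\subset I\times E$ and predictable functions $\eta^1,\eta^2$, vanishing off $C$ and off $(I\times E)\setminus C$ respectively, such that on $I$
\[
|\eta^i|\le1,\qquad\int|\eta^i|^2\,\dd F\le2,\qquad\Sigma(F,\eta^i)=\R^d,\qquad F(C)=F(E\setminus C)=\infty .
\]
\end{lemma}

\begin{proof}
Put $E_0=\emptyset$ and $n_0=0$. On $I$, let $n_k$ be the least $n$ with $F(E_n\setminus E_{n_{k-1}})\ge1$, and let $C_k=E_{n_k}\setminus E_{n_{k-1}}$. Off $I$, let $C_k$ be empty. These sets are predictable and disjoint. Choose $v_k\in\R^d$ such that $kv_k$ runs periodically through $\pm e_1,\dots,\pm e_d$. Set $C=\bigcup_kC_{2k-1}$ and, on $I$,
\[
\eta^1=\sum_k\frac{v_k\ind{C_{2k-1}}}{F(C_{2k-1})},\qquad\eta^2=\sum_k\frac{v_k\ind{C_{2k}}}{F(C_{2k})} .
\]
Then $|\eta^i|\le1$ and $\int|\eta^i|^2\,\dd F\le\sum_kk^{-2}\le2$. On the $k$th block of $\eta^i$ we have $|\eta^i(z)|F(\{z\})\le1/k$, and each block has finite measure. So $(F,\eta^i)$ has small atoms. For $u\neq0$ we have $\int\ip u{\eta^i}^+\dd F=\sum_k\ip u{v_k}^+=\infty$. Lemma~\ref{L:LS}\ref{ls1} now gives $\Sigma(F,\eta^i)=\R^d$.
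\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lin}]
\ref{l1}: The vector space $\overline{\J^5}$ contains $\J^2$, and hence $\J^2+\J^2$.

Next, let $V^n\in\J^5$ converge to $X$. Then $X^c=0$ by \ref{A:qv}. Take a marking that carries $X$ and all $V^n$, fix $m$, and put $D=\{F(E)\le m\}$. Since $\ind D*\nu\le mA$, the set $K\cap D$ is locally finite. We have $\ind D\cdot V^n=S_{V^n}(K\cap D)$. Pass to a subsequence along which $V^n\to X$ locally uniformly, almost surely. In the limit we obtain $\ind D\cdot X=S_X(K\cap D)\in\J^5$. By \eqref{eq:J4}, $b=\int f\,\dd F$ a.e.\ on $D$. As $m$ is arbitrary, this holds a.e.\ off $I$.

Finally, suppose that $X^c=0$ and $b=\int f\,\dd F$ a.e.\ off $I$. With the objects of Lemma~\ref{L:free}, put $W=f\ind C-\eta^1+\eta^2$ and
\[
Y=W*(\mu-\nu)+(\xi-f)\ind C*\mu .
\]
Since $\Delta A=0$ on $I$, the processes $Y$ and $X-Y$ are carried by $\mu$, with jump functions
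\[
\xi^Y=\xi\ind C-\eta^1+\eta^2\qquad\text{and}\qquad\xi(1-\ind C)+\eta^1-\eta^2.
\]
Neither has a continuous martingale part. Also $Y[1]=W*(\mu-\nu)+\kappa*\mu$, where $\kappa=h(\xi^Y)-W$ is bounded and vanishes off $I$. So $B^{Y[1]}=\kappa*\nu$, and both processes have drift rates relative to $A$.

On $I$, the first jump function equals $\eta^2$ off $C$ and the second equals $\eta^1$ on $C$. Since $h(\eta^i)=\eta^i$, Lemma~\ref{L:range}\ref{r4} shows that both sum ranges are $\R^d$ there. Off $I$, the jump function and drift rate of $Y$ vanish, while those of $X-Y$ are $\xi$ and $b=\int f\,\dd F$. Theorem~\ref{T:class}\ref{c1} gives $Y\in\J^2$ and $X-Y\in\J^2$.

\ref{l2}: Let $\mu$ be saturated and carry $X$. Then $Y=\zeta\cdot X$ has jump function $\zeta\xi$, and $Y^c=0$. Put $\kappa=h(\zeta\xi)-\zeta f$, and let $D_n$ be the set where $\zeta$ has operator norm at most $n$. On $D_n$, the function $\kappa$ is bounded and vanishes when $|\xi|\le1/n$. So $\ind{D_n}\kappa*\mu$ has locally integrable variation. Integrating $\zeta\ind{D_n}$ against \eqref{eq:can}, for each $n$, shows that $Y$ has drift rate $\zeta b+\int\kappa\,\dd F$. By Lemma~\ref{L:range}\ref{r3}, this rate lies in $\Sigma(F,h(\zeta\xi))$ a.e. Theorem~\ref{T:class}\ref{c1} completes the proof.
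\end{proof}

\subsection{Proof of Theorem~\ref{T:strict}}\label{SS:53}

Note that $\J^4$ is a vector space. It is stable under stochastic integration, since the localizing sets can be chosen so that the integrand is bounded on each of them.

\begin{proof}[Proof of \ref{s1}]
If (A) fails, then Theorem~\ref{T:lin}\ref{l1} and \eqref{eq:J4} give $\overline{\J^5}\subset\J^4$. Hence $\J^2=\J^3=\J^4=\overline{\J^5}$, which is a closed vector space.

If (A) holds, take a marking for which $I$ is not null. Put $N=\eta^1*(\mu-\nu)$, with $\eta^1$ from Lemma~\ref{L:free}. By \eqref{eq:mart} and Theorem~\ref{T:class}\ref{c1}, both $N$ and $N+(\ind I\cdot A)e_1$ are in $\J^2$. Their difference is continuous and nonzero, so it is not in $\J^2$. Thus $N\in\J^2\setminus\J^3$, and $\J^2$ is not a vector space. Nor is $\J^2$ closed, because its closure $\overline{\J^5}$ is a vector space.
\end{proof}

\begin{proof}[Proof of \ref{s2}]
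If (B) fails, then $\J^3=\J^4$ by Theorem~\ref{T:class}\ref{c3}, Lemma~\ref{L:LS}\ref{ls2}, and \eqref{eq:J4}. All the other listed properties follow.

Suppose that (B) holds for the saturated marking $\mu$. The set
\[
D=\Bigl\{\sup_zF(\{z\})=\infty\Bigr\}=\bigcap_n\Bigl\{\int\ind{\{F(\{z\})\ge n\}}F(\dd z)>0\Bigr\}
\]
is predictable and contained in $I$. Apply \ref{A:sel} repeatedly and remove a predictable null set from $D$. This gives predictable $E$--valued processes $z_k$ such that, on $D$, the masses $F(\{z_k\})$ are strictly increasing in $k$ and at least $8^k$. For a sequence $u$ in $\R^d$ with $|u_k|\le2^{k+1}$, define
\[
\eta^u(z)=\ind D\sum_k\frac{u_k\ind{\{z=z_k\}}}{F(\{z_k\})},\qquad N^u=\eta^u*(\mu-\nu).
\]
Then $|\eta^u|\le1$ and $\int|\eta^u|^2\,\dd F\le4$, so \eqref{eq:mart} applies. The sum range of $N^u$ is $\Sigma(u)$ on $D$ and $\{0\}$ elsewhere.

By \eqref{eq:pqr} and Theorem~\ref{T:class}, the martingales $N^{pe_1}$ and $N^{qe_1}$ are in $\J^3$, but their sum is not in $\J^2$. In particular, $\J^3$ is not a vector space and differs from $\J^4$. If $d\ge2$, then $N^{pe_1+re_2}\in\J^3$, whereas its image $N^{re_2}$ under a coordinate projection is not in $\J^3$.
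\end{proof}

\begin{proof}[Proof of \ref{s3}]
Let $X\in\J^4\setminus\J^5$. For some coordinate $i$ and some $T$, we have $|f^i|*\nu_T=\infty$ with positive probability. With $C=\{f^i>0\}$, \eqref{eq:J4} gives
\[
\int|f^i|\,\dd F=|b^i|+2\left(\int(f^i)^+\dd F\wedge\int(f^i)^-\dd F\right)\le|b^i|+2\bigl(F(C)\wedge F(E\setminus C)\bigr).
\]
Since $|b^i|\cdot A$ is finite, (C) holds.

Conversely, assume (C) and put $\lambda_0=F(C)\wedge F(E\setminus C)$. We first find a finite predictable process $\lambda$ with $0\le\lambda\le\lambda_0$ such that $\Omega_0=\{\lambda\cdot A_T=\infty\}$ has positive probability for some $T$. If $\{\lambda_0=\infty\}$ is null, take $\lambda=\lambda_0\ind{\{\lambda_0<\infty\}}$. Otherwise $a=\ind{\{\lambda_0=\infty\}}\cdot A$ is nonzero, and it is continuous because $\{\lambda_0=\infty\}\subset I$. Then $\lambda=\ind{\{\lambda_0=\infty,\,a>0\}}/a$ satisfies $\lambda\cdot A_T=\int_0^{a_T}\dd s/s=\infty$ on $\{a_T>0\}$.

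For each constant $m$ we have $(\lambda\ind{\{\lambda>m\}})\cdot A_T=\infty$ on $\Omega_0$. So we can choose $0=m_1<m_2<\cdots$ such that the sets $D_k=\{m_k<\lambda\le m_{k+1}\}$ and the processes $a^k=(\lambda\ind{D_k})\cdot A$ satisfy
\[
\PP[\Omega_0\cap\{a^k_T<1\}]\le2^{-k}.
\]
Define the predictable process
\[
\theta=\sum_k\frac1k\ind{D_k\cap\{a^k_-\le1\}}\in[0,1].
\]
Since $\Delta a^k\le F(E)\Delta A\le1$, we have $a^k\wedge1\le\ind{\{a^k_-\le1\}}\cdot a^k\le2$. Hence $(\theta^2\lambda)\cdot A\le2\sum_kk^{-2}$. By the Borel--Cantelli lemma, $(\theta\lambda)\cdot A_T=\infty$ almost surely on $\Omega_0$.

Where $\lambda>0$, take the least $n$ for which $C^+=E_n\cap C$ and $C^-=E_n\setminus C$ both have $F$--measure at least $\lambda/2$, and put
\[
\eta=\frac{\theta\lambda}2\left(\frac{\ind{C^+}}{F(C^+)}-\frac{\ind{C^-}}{F(C^-)}\right)e_1.
\]
Elsewhere put $\eta=0$. Then
\[
|\eta|\le\theta,\qquad\int\eta\,\dd F=0,\qquad\int|\eta|\,\dd F=\theta\lambda,\qquad\int|\eta|^2\,\dd F\le\theta^2\lambda.
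\]
By \eqref{eq:mart} and \eqref{eq:J4}, the martingale $\eta*(\mu-\nu)$ is in $\J^4$. It is not in $\J^5$, because $|\eta|*\nu_T=\infty$ almost surely on $\Omega_0$.
\end{proof}

\begin{proof}[Proof of \ref{s4}]
Clearly (B) implies (A), and (A) implies (C) by Lemma~\ref{L:free}.

In a trivial filtration all semimartingales have finite variation, so $\J^4=\J^5$ and (C) fails.

Next, as in \cite[Section~1]{CR}, let the filtration be generated by independent symmetric signs $\varepsilon_n$, revealed at the times $2-1/n$. The martingale with jumps $\varepsilon_n/n$ is in $\J^4\setminus\J^5$, so (C) holds. All local martingales in this filtration jump only at the times $2-1/n$. Under (A), the martingale $N$ from the proof of \ref{s1} would be nonzero, purely discontinuous, and without jumps at fixed times. So (A) fails.

The remaining two cases are supplied by Corollary~\ref{C:levy}\ref{v2}, whose proof does not use \ref{s4}. Take a $3/2$--stable process for (A) without (B), and take \eqref{eq:ex} for (B).
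\end{proof}

\subsection{Proof of Corollaries~\ref{C:small} and~\ref{C:levy}}\label{SS:54}

\begin{proof}[Proof of Corollary~\ref{C:small}]
Let $\mu$ be saturated and carry $X$. Outside a null set, $F^X$ is the image of $F$ under $\xi$, restricted to $\R^d\setminus\{0\}$. Hence $\Lambda(F,f)=\Lambda(F^X,h)$, and $F(\{z\})\le F^X(\{\xi(z)\})$ whenever $\xi(z)\neq0$.

Fix $(\omega,t)$ and $\varepsilon>0$. By assumption, there is $\delta>0$ such that all $z$ with $|f(z)|F(\{z\})>\varepsilon$ lie in $\{|\xi|\ge\delta\}$. This set has finite measure, and each such $z$ has mass greater than $\varepsilon$. So $(F,f)$ has small atoms a.e. Both claims now follow from Theorem~\ref{T:class}, Lemma~\ref{L:LS}, and \eqref{eq:J4}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:levy}]
\ref{v1}: Put $K=\{\Delta L\neq0\}$ and let $\tau$ be a totally inaccessible time. The compensator of $\ind{\lc\tau,\infty\lc}$ is continuous, so \ref{A:rep} gives $\ind{\lc\tau\rc}=W(\Delta L)\ind K$ for a predictable function $W$. Every countable union of graphs of totally inaccessible times therefore has the form $K\cap\{\Delta L\in C\}$ with $C$ predictable. This applies to all optional subsets of $K$. By approximation with simple functions, each optional process with values in a Polish space agrees on $K$ with $\phi(\Delta L)$ for a predictable function $\phi$.

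The kernel of a refinement of $\mu^L$ is thus the image of $\Pi$ under $x\mapsto(x,\phi(x))$, and it preserves atoms. The same argument shows that $\mu^L$ carries every quasi-left-continuous semimartingale.

\ref{v2}: The marking $\mu^L$ gives both ``if'' statements. For the converses, let $X\in\J^i$, where $i\in\{2,3\}$. Take a saturated marking that carries $X$ and put $D=\{\Delta A>0\}$. On $D$ the measure $F$ is finite, so Theorem~\ref{T:class} and \eqref{eq:J4} yield $\ind D\cdot X\in\J^4$. By the same theorem, $X'=X-\ind D\cdot X$ is in $\J^i$.

The process $X'$ is quasi-left-continuous and hence carried by $\mu^L$. For any choice of $A$, the kernel of $\mu^L$ is a finite multiple of $\Pi$ at each $(\omega,t)$. If $i=2$ and $\Pi$ is finite, Theorem~\ref{T:class} and Lemma~\ref{L:range}\ref{r3} give $X'\in\J^4$. If $i=3$ and the atoms of $\Pi$ have bounded mass, Lemma~\ref{L:LS}\ref{ls2} gives the same conclusion. In each case $\J^i=\J^4$, and Theorem~\ref{T:strict}\ref{s1} or~\ref{s2} applies.

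\ref{v3}: Let $G$ be a closed subgroup and $c\in\R^d$. Let $(g_k)_{k\in\N}$ list a countable dense subset of $G$, with each element repeated infinitely often. Put $u=(c,g_1,-g_1,g_2,-g_2,\dots)$. Choose $w_k\ge2^k(1+|u_k|^2)$ so that the nonzero points $u_k/w_k$ are distinct. Then
\[
\Pi=\sum_{k:\,u_k\neq0}w_k\,\delta_{u_k/w_k}
\]
is a L\'evy measure on the unit ball. Summing in pairs gives $c\in\Sigma(\Pi,h)$. Finite sums of late terms of $u$ lie in $G$ and are dense in it, so $G(\Pi,h)=G$. Lemma~\ref{L:range}\ref{r2} gives $\Sigma(\Pi,h)=c+G$.
\end{proof}

\appendix
\section{The \'Emery topology and other standard facts}\label{S:A}

For the first three statements, see \'Emery \cite{Eme} and \cite[Appendix~A]{CR}.

\begin{enumerate}[label={\rm(F\arabic*)},ref={\rm(F\arabic*)}]
\item\label{A:norm} The \'Emery topology is given by the metric $\|X-Y\|$, where
\[
\|X\|=\sum_{i=1}^d\sum_{n=1}^\infty2^{-n}\sup_{\zeta}\EE\left[|\zeta\cdot X^i_n|\wedge1\right]
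\]
and $\zeta$ runs through the predictable processes bounded by one. We have $\|\ind D\cdot X\|\le\|X\|$ for each predictable set $D$; in particular, $\|X^\tau\|\le\|X\|$. Convergence in this topology implies locally uniform convergence in probability.

\item\label{A:conv} Convergence in probability in variation on compacts implies \'Emery convergence. So does $L^2$--convergence of martingales after stopping along a common localizing sequence. Conversely, if $g^n$ is predictable and $g^n\cdot A\to0$, then $|g^n|\cdot A_t\to0$ in probability for each $t$. To see this, take for $\zeta$ the sign of a coordinate of $g^n$.

\item\label{A:qv} If scalar semimartingales $X^n$ converge to $X$, then $[X^n,X^n]^c\to[X,X]^c$. Hence every limit $X$ of finite variation processes has $X^c=0$.

\item\label{A:lyap} (Lyapunov's theorem; see \cite[Chapter~IX]{DU}.) Let $F$ be finite and atomless, let $f$ be $\R^d$--valued and integrable, and let $\theta$ be measurable with values in $[0,1]$. Then $\int\theta f\,\dd F=\int_Cf\,\dd F$ for some measurable set $C$.

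\item\label{A:sel} (Measurable selection; see \cite[Chapter~III]{CV}.) Consider a measurable subset of the product of a sigma-finite measure space and a Polish space. Its projection on the first factor is measurable for the completion. Moreover, there is a measurable map that takes its value in the corresponding section at almost every point of the projection. We use this for $\PP\times\dd A$ on the predictable sigma field.

\item\label{A:rep} (Martingale representation; see \cite[III.4.34]{JS}.) In the augmented natural filtration of a L\'evy process $L$, each local martingale starting at zero equals $\zeta\cdot L^c+W*(\mu^L-\nu^L)$ for a predictable process $\zeta$ and a predictable function $W$. Here $\nu^L$ is the compensator of $\mu^L$.
\end{enumerate}

\end{document}
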